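\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Arbitrary asymptotic behavior of solutions to the Yamabe equation in high dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in dimensions $n\ge51$ the asymptotic symmetry theorem of Caffarelli, Gidas and Spruck fails for smooth background metrics even in an averaged sense, and that only a differential inequality survives. Every smooth positive strict supersolution of the flat Yamabe equation in a punctured ball agrees, in the mean and to infinite order, with an exact solution for some smooth metric which is flat to infinite order at the puncture. There is a single solution whose rescalings accumulate at every nonnegative supersolution.

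These results follow from an approximation theorem: on any locally conformally flat manifold of dimension $n\ge 51$, a strict supersolution can be approximated in $L^1$ by exact solutions, after an arbitrarily $C^\infty$-small change of the metric. We also obtain a fixed smooth metric on the sphere for which an $L^1$ limit of smooth solutions violates the equation on a set of nearly full measure.
\end{abstract}

\section{Introduction}

Let $g$ be a smooth Riemannian metric in dimension $n\ge3$, and put $\tau=\frac{n-2}2$ and $p=\frac{n+2}{n-2}$. The metric $u^{\frac4{n-2}}g$ has scalar curvature $4n(n-1)$ exactly when $u$ solves the Yamabe equation
\be\label{Y}
-L_gu=n(n-2)u^p,\qquad u>0,
\ee
where $L_g=\Delta_g-c(n)R_g$ and $c(n)=\frac{n-2}{4(n-1)}$. We are mainly concerned with solutions in $B_1\setminus\{0\}$, where $g$ is smooth in $B_1$ and $g_{ij}(0)=\delta_{ij}$.

For the Euclidean metric, Caffarelli-Gidas-Spruck \cite{CGS} proved that either the singularity is removable, or
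\be\label{F}
u(x)=u_0(|x|)(1+o(1))\quad\mbox{as }x\to0,
\ee
where $u_0$ is a Fowler solution, that is, a radial singular solution on $\R^n\setminus\{0\}$. See Korevaar-Mazzeo-Pacard-Schoen \cite{KMPS} for refinements. This alternative was extended to all smooth metrics by Marques \cite{M} for $n\le5$ and by Xiong-Zhang \cite{XZ} for $n=6$. Han-Xiong-Zhang \cite{HXZ} obtained it for metrics which are flat of order $\tau$ at $0$, provided that $n\le24$ or $u=O(|x|^{2-n})$. Recently, Han-Jiang-Wang-Xiong-Zhang proved it for all smooth metrics when $n\le29$ in \cite{I}, and gave a counterexample for each $n\ge30$ in \cite{II}.

The solution in \cite{II} is built by inserting a sequence of single bubbles into a Fowler solution, and \eqref{F} fails because of these thin peaks. This leaves open whether the classification persists in all dimensions once such peaks are averaged out. To formulate the question, call $v$ a \textit{tangent profile} of $u$ if
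\[
r_j^{\tau}u(r_j\,\cdot)\to v\quad\mbox{in }L^1_{loc}(\R^n\setminus\{0\})\quad\mbox{for some }r_j\to0.
\]
By Fatou's lemma, every tangent profile belongs to
\[
\mathcal S=\big\{0\le v\in L^p_{loc}(\R^n\setminus\{0\}):\ -\Delta v\ge n(n-2)v^p\mbox{ in }\mathcal D'(\R^n\setminus\{0\})\big\}.
\]
Must tangent profiles be radial? Must they solve the flat equation? Are they unique up to scaling? We show that in high dimensions nothing is true beyond membership in $\mathcal S$.

\begin{thm}\label{t1}
Let $n\ge51$, and let $w\in C^\infty(B_1\setminus\{0\})$ be positive with $-\Delta w>n(n-2)w^p$. Then there exist a smooth metric $g$ on $B_1$, Euclidean to infinite order at $0$, and a smooth solution $u$ of \eqref{Y} in $B_1\setminus\{0\}$ such that
\[
\int_{B_r}|u-w|\,dx\le e^{-1/r}\quad\mbox{for }0<r<1,\qquad u(x)\ge(1-e^{-1/|x|})\,w(x).
\]
\end{thm}

For small $A>0$ one may take $w=A|x|^{-\tau}(2+x_1/|x|)$, which gives a unique and non-radial tangent profile. One may also take $w=A|x|^{-\alpha}$ with any $0<\alpha<\tau$, a rate strictly between those of the two classical alternatives. By \cite{HXZ}, the approximation cannot be pointwise in these examples.

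\begin{thm}\label{t2}
Let $n\ge51$. There exist a smooth metric $g$ on $B_1$, Euclidean to infinite order at $0$, and a smooth solution $u$ of \eqref{Y} in $B_1\setminus\{0\}$ whose set of tangent profiles is all of $\mathcal S$. Moreover, $u^{\frac4{n-2}}g$ is complete at $0$.
\end{thm}

Both theorems follow from the next one. Applied to exterior domains, it also prescribes the behavior at infinity in the setting of \cite{HXZ}, with metrics which are asymptotically flat of every order.

\begin{thm}\label{t3}
Let $(\Omega,g_0)$ be a connected locally conformally flat manifold without boundary, compact or not, of dimension $n\ge51$. Let $w>0$ be smooth with $-L_{g_0}w>n(n-2)w^p$, and let $\epsilon:\Omega\to(0,1)$ be continuous. Then there exist a smooth metric $g$ and a smooth solution $u$ of \eqref{Y} on $\Omega$ such that
\[
|\nabla^m(g-g_0)(x)|\le\epsilon(x)\ \mbox{ for }0\le m\le\frac1{\epsilon(x)},\qquad\int_\Omega\frac{|u-w|}\epsilon\,dv_{g_0}\le1,\qquad u\ge(1-\epsilon)w.
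\]
\end{thm}

This may be compared with Lohkamp's theorem \cite{Lo} that scalar curvature can be lowered almost arbitrarily by a $C^0$-small change of the metric. Here the conformal class changes by a $C^\infty$-small amount.

The method also bears on the compactness problem. On closed manifolds other than the round conformal sphere, compactness of the solution set is due to Khuri-Marques-Schoen \cite{KMS} for $n\le24$, given the positive mass theorem. It fails for $n\ge25$ by Brendle \cite{B} and Brendle-Marques \cite{BM}, and Gong-Li \cite{GL} showed that even the volumes can be unbounded. In these examples the solutions tend to zero away from one point. We show that the equation itself can be lost in the limit.

\begin{thm}\label{t4}
Let $n\ge51$ and $\epsilon>0$. Every $C^\infty$ neighborhood of the round metric on $\mathbb S^n$ contains a metric $g$ for which a sequence of smooth solutions of \eqref{Y} converges in $L^1$ to a positive continuous function $u_\infty$ satisfying
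\[
-L_gu_\infty=n(n-2)\big(u_\infty^p+c_0\mathbf 1_E\big),\qquad\mbox{where }c_0>0\mbox{ and }|\mathbb S^n\setminus E|<\epsilon.
\]
\end{thm}

Theorems \ref{t1}--\ref{t3} are false for $n\le29$ by \cite{I}. We do not claim that $51$ is optimal, and the range $30\le n\le50$ remains open.

Let us describe the proof. Seen from a distance, a bubble of scale $\lambda$ is a point source of mass of order $\lambda^\tau$. We replace the excess $-L_{g_0}w-n(n-2)w^p$ by about $\lambda^{-\tau}$ bubbles. Following Ambrosetti-Malchiodi \cite{AM} and \cite{B,BM}, a single bubble can be held in place by a perturbation of the metric. Our bubbles are too close together to give each its own $C^\infty$-small perturbation. Instead we use a polynomial tensor of the type introduced in \cite{B,BM}, of degree $6$, which depends on only $18$ variables. It creates a well of the energy along a whole sphere of codimension $18$. Neighboring bubbles in this well are at distance about $\lambda^{\tau/(n-18)}$, and a $C^\infty$-small well can dominate their interaction when $n>50$.

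We minimize the energy across the well and maximize it along the well. The main analytic point is to estimate the contribution of each individual bubble, uniformly in the number of bubbles. Reductions in weighted sup norms with many bubbles were used by Lin-Ni-Wei \cite{LNW} and Wei-Yan \cite{WY}, and a max-min over the positions of many bumps by Cerami-Passaseo-Solimini \cite{CPS}. To keep the bubbles apart we borrow the relocation argument for Riesz energies of Kuijlaars-Saff \cite{KS}.

\medskip

In Section \ref{s2} we derive the four theorems from Proposition \ref{main}. Section \ref{s3} contains the finite dimensional reduction. Proposition \ref{main} is proved in Section \ref{s4}, except for the construction of the polynomial tensor, which is given in Section \ref{s5}.

\section{Reduction to closed manifolds and proofs of the main theorems}\label{s2}

Write $P_g=-\frac1{n(n-2)}L_g$, so that \eqref{Y} reads $P_gu=u^p$. We call $P_gw-w^p$ the \textit{defect} of $w$. The Euclidean operator is denoted by $P_e$.

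\begin{prop}\label{main}
Let $(M,g)$ be closed and connected, $n\ge51$, and $V\in C^\infty(M)$. Let $O$ be an open set on which $V=0$ and $g$ is locally conformally flat. Suppose that $w\in C(M)$ is positive, that
\[
(P_g+V)w=w^p+f,\qquad0\le f\in L^\infty(M),
\]
and that $P_g+V-pw^{p-1}$ has trivial kernel. For each $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $0\le f_0\le f$ and $\int_{M\setminus O}(f-f_0)\le\epsilon'$, then there is a smooth metric $g^*$ such that:
\begin{itemize}
\item[(a)] $g^*=g$ outside a compact subset of $O$ of volume less than $\epsilon$, and $\|g^*-g\|_{C^m}\le\epsilon$ for $m\le1/\epsilon$;
\item[(b)] for every smooth metric $g'$ in some $C^3$ neighborhood of $g^*$, the equation $(P_{g'}+V)u=u^p+f_0$ has a positive continuous solution with
\[
\|u-w\|_{L^1}\le\epsilon,\qquad u\ge w-\epsilon\ \mbox{ on }M,\qquad|u-w|\le\epsilon\ \mbox{ on }M\setminus O.
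\]
\end{itemize}
\end{prop}

\begin{rem}\label{nd}\rm
If $w$ is smooth and $f\not\equiv0$, the condition on the kernel can be arranged by a small perturbation. Take a smooth $\psi\ge0$, $\psi\not\equiv0$, with compact support in $\{f>0\}$. By the min-max principle and unique continuation, each eigenvalue of $P_g+V-p(w+s\psi)^{p-1}$ is continuous and strictly decreasing in $s$. For small $s>0$ none of them vanishes, and replacing $w$ by $w+s\psi$ preserves the sets $\{f>0\}$ and $\{f=0\}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t3}]
If $\Omega$ is compact, use Remark \ref{nd} and Proposition \ref{main} with $O=\Omega$ and $V=f_0=0$.

Otherwise, exhaust $\Omega$ by compact connected smooth domains $D_j\subset\operatorname{int}D_{j+1}$, with $D_0=\emptyset$. Starting from $(g_0,w_0)=(g_0,w)$, we construct smooth pairs $(g_j,w_j)$ such that the defect of $w_j$ for $g_j$ vanishes on $D_j$, while outside $D_j$ it is positive and $g_j=g_0$.

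Given $(g_j,w_j)$, embed $D_{j+3}$ in a closed connected manifold $M$, and extend $g_j$ and $w_j>0$ smoothly from $D_{j+3}$ to $M$. Choose a smooth $V\ge0$ vanishing on $D_{j+3}$ such that $f=(P_{g_j}+V)w_j-w_j^p$ is positive outside $D_j$. Apply Remark \ref{nd} with $\psi$ supported outside $D_{j+3}$. Let $O=\operatorname{int}D_{j+1}\setminus D_j$ and $f_0=\vartheta f$. Here $0\le\vartheta\le1$ is smooth, vanishes exactly on $D_{j+1}$, and equals $1$ outside a sufficiently thin neighborhood of $D_{j+1}$.

Proposition \ref{main} gives $g^*$ and, for $g'=g^*$, a smooth function $u$. Near the closure of $D_{j+3}\setminus D_{j+2}$, the functions $u$ and $w_j$ solve the same equation and are uniformly close. Hence they are as close as we wish in $C^2$ there. Let $g_{j+1}=g^*$ on $O$ and $g_{j+1}=g_j$ on the rest of $\Omega$. Set
\[
w_{j+1}=\chi u+(1-\chi)w_j\quad\mbox{on }\Omega,
\]
where $\chi$ is a fixed cutoff equal to $1$ on $D_{j+2}$ and supported in $\operatorname{int}D_{j+3}$. This pair has the required properties.

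The difference $w_{j+1}-w_j$ is supported in $D_{j+3}$. It can be made arbitrarily small in $L^1(\Omega)$ and in $L^\infty(D_j)$, and its negative part arbitrarily small in $L^\infty(\Omega)$. The difference $g_{j+1}-g_j$ is supported in $O$ and is arbitrarily small in any given $C^m$. We let the $j$-th step use at most the fraction $2^{-j-1}$ of each tolerance in the theorem, and require $|w_{j+1}-w_j|\le2^{-j}$ on $D_j$. On each compact set, $g_j$ is then eventually constant and $w_j$ converges uniformly. The limits have the stated properties, by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Theorem \ref{t3} to the flat punctured ball with $\epsilon(x)=e^{-1/|x|}$. All derivatives of $g-g_0$ vanish to infinite order at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\mathcal S_0\subset\mathcal S$ consist of the functions which correspond, under stereographic projection, to smooth positive functions on $\mathbb S^n$ with positive defect. We claim that $\mathcal S_0$ is dense in $\mathcal S$. A nonnegative superharmonic function extends superharmonically across a point. So each $v\in\mathcal S$ corresponds to a distributional supersolution in $L^p(\mathbb S^n)$. Average it over $SO(n+1)$ against a smooth positive approximate identity, and multiply by a constant slightly less than $1$. If $v\ne0$, the result lies in $\mathcal S_0$ by Jensen's inequality. The function $0$ is a limit of small constants on $\mathbb S^n$. This proves the claim.

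Next we describe a connected sum, in the spirit of Gromov-Lawson \cite{GrL}. Let $w>0$ be smooth in $B_1$ with $P_ew>w^p$, let $v\in\mathcal S_0$, and let $\chi\in C_c^\infty(B_1)$ be a cutoff equal to $1$ near $0$. For some $\beta>0$ we have $P_ev\ge(1+\beta)v^p$, and $P_ew\ge(1+2\beta)w^p$ on $\operatorname{supp}\chi$. Let $v_r=r^{-\tau}v(\cdot/r)$, and let $\psi_r$ be the decaying solution of
\[
P_e\psi_r=A\Big(\frac{v_r}{1+v_r}\Big)^p\quad\mbox{in }\R^n.
\]
As $r\to0$, $\psi_r\to0$ uniformly, and $v_r,\psi_r\to0$ in $C^2_{loc}(\R^n\setminus\{0\})$. We use the inequality
\[
(s+t)^p\le(1+\beta)(s^p+t^p)+C_\beta\min\{s,t\}^p
\]
with $s=w+\psi_r$ and $t=v_r$. It shows that, for $A$ large and then $r$ small, $w'=w+\chi(v_r+\psi_r)$ has positive defect where $\chi=1$. Elsewhere the defect is positive because $w'-w\to0$ in $C^2$. Also $r^\tau w'(r\,\cdot)\to v$ locally uniformly.

Take a dense sequence $v^{(j)}$ in $\mathcal S_0$ in which each term occurs infinitely often. Starting from any element of $\mathcal S_0$, insert the $v^{(j)}$ successively, at scales $r_j\to0$, with the $(j+1)$-st cutoff supported in $B_{r_j/j}$. In the limit we get a smooth $w$ with positive defect in $B_1\setminus\{0\}$ and
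\[
|r_j^\tau w(r_jx)-v^{(j)}(x)|\le1/j\quad\mbox{for }1/j\le|x|\le j.
\]
The solution $u$ given by Theorem \ref{t1} has the same tangent profiles as $w$, namely all of $\mathcal S$. Along a subsequence with $v^{(j)}=v^{(1)}$ we have $u\ge w/2\ge cr_j^{-\tau}$ on $B_{2r_j}\setminus B_{r_j}$. So every path tending to $0$ has infinite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $g_0$ be the round metric and fix a small $c_0>0$. For $g$ near $g_0$ in $C^3$ and $|E|\ge\frac12|\mathbb S^n|$, the contraction principle gives a unique small positive solution $w(g,E)$ of $P_gw=w^p+c_0\mathbf 1_E$. It depends continuously on $(g,\mathbf 1_E)\in C^3\times L^1$, and its linearized operator is positive.

Put $O_0=\mathbb S^n$. Given $g_j$ and an open set $O_j$ on which $g_j=g_0$, apply Proposition \ref{main} to $w(g_j,O_j)$ with $O=O_j$ and $V=f_0=0$. We get a metric $g_{j+1}$ which equals $g_j$ outside a compact set $K_j\subset O_j$ of arbitrarily small volume. We also get a neighborhood $\mathcal G_j$ of $g_{j+1}$, each member of which has a smooth solution of \eqref{Y} within $2^{-j}$ of $w(g_j,O_j)$ in $L^1$. Let $O_{j+1}=O_j\setminus K_j$.

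Choose the changes so small that $\sum|K_j|<\min\{\epsilon,\frac12|\mathbb S^n|\}$, and that $g_j$ converges smoothly to a metric $g$ lying in the given neighborhood of $g_0$ and in every $\mathcal G_j$. The corresponding solutions for $g$ converge to $w(g,E)$, where $E=\bigcap O_j$.
\end{proof}

\section{Finite dimensional reduction with an unbounded number of bubbles}\label{s3}

We first simplify the setting of Proposition \ref{main}. By the implicit function theorem, decreasing $f$ by an amount which is small in $L^1$, while keeping it nonnegative, changes $w$ slightly in $C(M)$ and keeps the kernel trivial. This determines $\epsilon'$. By Vitali's covering theorem and a conformal change of $g$, we may then shrink $O$ and assume:
\begin{itemize}
\item $O$ is a finite union of Euclidean balls with disjoint closures;
\item $f=f_0+f_1$, where $f_1\ge0$ is supported in the interior of a compact set $K\subset O$.
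\end{itemize}
If $f_1\equiv0$ we take $g^*=g$, so suppose $f_1\not\equiv0$. Constants $c,C>0$ depend only on these data, unless otherwise indicated.

In this section $g'$ is any smooth metric close to $g$ in $C^3$, and $P=P_{g'}+V$. Integrals are taken with respect to $dv_{g'}$, and $d$ is the distance of $g$. Since $w>0$ and $(P_g+V)w>0$, the operator $P$ is coercive. The kernel of $G=P^{-1}$ satisfies the standard estimates
\be\label{green}
c\,d(x,y)^{2-n}\le G(x,y)\le Cd(x,y)^{2-n},\qquad|\nabla_yG(x,y)|\le Cd(x,y)^{1-n}.
\ee
As $g'\to g$, it converges to the Green function of $P_g+V$ locally uniformly off the diagonal, and its blow ups at points of $K$ converge to the kernel of $P_e^{-1}$.

\subsection{One bubble}

For $q=(\xi,s)\in\R^n\times(0,\infty)$ and $z=(x-\xi)/s$, let
\[
B_q(x)=\Big(\frac s{s^2+|x-\xi|^2}\Big)^\tau,\qquad Z=\frac{(2z,\,|z|^2-1)}{1+|z|^2}\in\mathbb S^n.
\]
Then $P_eB_q=B_q^p$ and $s\nabla_qB_q=\tau B_qZ$. Define the dimensional constants $\mathfrak m=s^{-\tau}\int_{\R^n}B_q^p$ and $\mathfrak b=\int_{\R^n}B_q^{p+1}Z_1^2$.

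For $\xi\in K$, let $\chi$ be a fixed cutoff supported in the ball of $O$ containing $\xi$, and equal to $1$ near the part of $K$ in that ball. Define on $M$
\[
F_q=\chi B_q^p+(1-\chi)s^{p\tau},\quad U_q=GF_q,\quad X_q=\frac s{p\tau}\nabla_qF_q,\quad\ell_q(u)=\int X_qu\in\R^{n+1}.
\]
Both $U_q$ and $F_q^{1/p}$ are comparable to $s^\tau(s+d(\cdot,\xi))^{-2\tau}$, and $|X_q|+s|\nabla_qX_q|\le CF_q$. Dropping the index $q$, put $d\sigma=U^{p+1}dv_{g'}$ and
\[
T\varphi=U^{-1}G(U^p\varphi),\qquad\Pi\varphi=U^{-p}X\cdot\ell(U\varphi),\qquad S=T(p-\Pi).
\]
The operators $T$ and $\Pi$ are symmetric in $L^2(\sigma)$.

\begin{lem}\label{one}
The following hold uniformly in $\xi\in K$, as $s+\|g'-g\|_{C^3}\to0$.
\begin{itemize}
\item[(i)] With respect to $\sigma$, $T$ is bounded from $L^n$ to $L^\infty$, from $L^1$ to $L^{\frac n{n-1}}$, and from $L^{\frac{2n}{n+2}}$ to $L^2$.
\item[(ii)] $\Id-S$ has a bounded inverse on $L^r(\sigma)$ for $1\le r\le\infty$.
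\item[(iii)] $G|U^p-F|\le o(1)U$, $\ \ell(U)=o(1)$, and $\int(s\nabla_qX)U=-\tau\mathfrak b\,\Id+o(1)$.
\item[(iv)] The function $\psi=pU^{-1}GX_{n+1}$ is bounded, $\|pT\psi-\psi\|_\infty=o(1)$, and $\ell(U\psi)=\mathfrak b\,e_{n+1}+o(1)$. For some fixed $R$, $\psi\ge c$ wherever $d(\cdot,\xi)\ge Rs$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varrho=1+d(\cdot,\xi)/s$. Then $d\sigma$ is comparable to $s^{-n}\varrho^{-2n}dv$, and the kernel of $T$ with respect to $\sigma$ is comparable to $(s\varrho(x)\varrho(y)/d(x,y))^{n-2}$. If $d(x,y)\ge s\varrho(x)/2$, this is at most $C\varrho(y)^{n-2}$. Otherwise $\varrho(y)$ and $\varrho(x)$ are comparable. Integrating over the two regions shows that the kernel is bounded in $L^{\frac n{n-1}}(d\sigma(y))$, uniformly in $x$. Duality and interpolation give (i).

Consider the limit in the variable $z$. The measures $\sigma$ converge, without loss of mass, to $(1+|z|^2)^{-n}dz$. The bounded functions $F/U^p$ and $X/U^p$ converge locally uniformly to $1$ and $Z$. The kernel of $T$ converges to that of the inverse conformal Laplacian $T_\infty$ of the sphere, normalized by $T_\infty1=1$. This operator has the eigenvalue $1/p$ exactly on the span of the components of $Z$. The limit $\Pi_\infty$ of $\Pi$ is $\mathfrak b$ times the projection onto that span. Hence $\Id-S_\infty$ is injective, where $S_\infty=T_\infty(p-\Pi_\infty)$.

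Suppose that $\|\varphi_j\|_\infty=1$ and $\|\varphi_j-S_j\varphi_j\|_\infty\to0$ along a sequence. If $\varphi$ is a weak-$*$ limit in the variable $z$, then $S_j\varphi_j\to S_\infty\varphi$ pointwise. So $\varphi=S_\infty\varphi$, whence $\varphi=0$ and $\varphi_j\to0$ in $L^n(\sigma)$. By (i), $\|S_j\varphi_j\|_\infty\to0$, a contradiction. As $S$ is compact, (ii) follows for $r=\infty$. The adjoint $\Id-(p-\Pi)T$ then has the bounded inverse $\Id+(p-\Pi)(\Id-S)^{-1}T$ on $L^\infty$. This gives $r=1$, and interpolation gives the rest.

Part (iii) follows from (i), the convergence above, the identity $\int B_q^{p+1}Z=0$, and the derivative of this identity in $q$.

In (iv), $\psi=pT(X_{n+1}/U^p)$ is bounded and tends to $Z_{n+1}$. So $pT\psi-\psi=pT(\psi-X_{n+1}/U^p)\to0$ uniformly by (i), and $\ell(U\psi)\to\mathfrak b\,e_{n+1}$. Finally, $\int X_{n+1}=(\mathfrak m/p+o(1))s^\tau$, while for $D=d(x,\xi)\ge s$ the estimates \eqref{green} give
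\[
\Big|GX_{n+1}(x)-G(x,\xi)\int X_{n+1}\Big|\le Cs^{\tau+1}D^{1-n}.
\]
This proves the lower bound for $\psi$.
\end{proof}

\subsection{Configurations}

Let $k=n-18=2\tau-16$. We use three small parameters, chosen in the order $\kappa,\rho,\lambda$. From now on, $o(1)$ denotes a quantity which, for fixed $\kappa$, is as small as we wish if $\rho$ is small and then $\lambda$ and $\|g'-g\|_{C^3}$ are small. All estimates are uniform over the configurations considered. Dependence of a constant on $\kappa$ is shown by writing $C_\kappa$.

Cover $\operatorname{supp}f_1$ by grid cubes $\mathcal Q_\alpha\subset K$ of side $\rho$. Let $\Sigma_\alpha$ be a round $k$-sphere of radius $\rho/4$, concentric with $\mathcal Q_\alpha$, and let $\Sigma=\bigcup\Sigma_\alpha$. Near $\Sigma_\alpha$ we use normal coordinates $y\in\R^{18}$. Here $y_1$ is the radial variable of the $(k+1)$-plane containing $\Sigma_\alpha$ minus $\rho/4$, and $y_2,\dots,y_{18}$ are the Cartesian coordinates orthogonal to this plane. The gradients $\nabla y_l$ are orthonormal. Set
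\[
N_\alpha=\Big\lfloor\frac1{\mathfrak m\lambda^\tau}\int_{\mathcal Q_\alpha}f_1\,dx\Big\rfloor,\qquad\delta=(\rho^{-18}\lambda^\tau)^{1/k},\qquad a=\Big(\frac\lambda\delta\Big)^{2\tau}=\lambda^\tau\rho^{18}\delta^{-16}.
\]
Then $N_\alpha\le C\rho^n\lambda^{-\tau}=C(\rho/\delta)^k$. As $\lambda\to0$ we have $\lambda\ll\delta\to0$ and $\lambda^\tau\ll a\to0$.

For $\theta\in\Sigma$ and $\eta=(\zeta,t)\in\R^{18}\times\R$, let
\[
q(\theta,\eta)=\Big(\theta+\lambda\sum_l\zeta_l\nabla y_l(\theta),\ \lambda e^t\Big).
\]
A \textit{regular configuration} $\q$ is a family $q_i=(\xi_i,s_i)=q(\theta_i,\eta_i)$, $i\ge1$, with exactly $N_\alpha$ of the points $\theta_i$ on each $\Sigma_\alpha$, such that
\be\label{conf}
d(\theta_i,\theta_j)\ge\kappa\delta\quad(i\ne j),\qquad|\eta_i|\le\rho.
\ee
A configuration is \textit{admissible} if it is regular, or is obtained from a regular one by decreasing one $s_i$ or by deleting one $q_i$. We abbreviate the index $q_i$ to $i$, and sums run over $i\ge1$. Put
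\[
W=G(w^p+f_0)+\sum_iU_i,\qquad Y_i=W-U_i,
\]
\[
a_{ij}=s_i^\tau s_j^\tau d(\theta_i,\theta_j)^{-2\tau},\qquad a_i=s_i^\tau+\sum_{j\ne i}a_{ij}.
\]
Note that $Y_i\ge c$.

\begin{lem}\label{cloud}
For admissible configurations,
\begin{gather}
\|W-w\|_{L^1}+\sup_{M\setminus O}|W-w|=o(1),\qquad W\ge w-o(1),\label{Ww}\\
\int U_i^pY_i\le Ca_i,\qquad a_i\le C_\kappa a,\label{ai}\\
G\Big|W^p-w^p-\sum_iU_i^p\Big|\le o(1)W.\label{err}
\end{gather}
In particular, $G(W^p)\le CW$.
\end{lem}

\begin{proof}
By the choice of $N_\alpha$, the sum $\sum F_i$ tends to $f_1$ weakly as a measure, and it is $O(\lambda^2)$ near $M\setminus O$. This gives the first part of \eqref{Ww}. For the second part, bound $G$ from below by the equicontinuous kernels $\min\{G,A\}$, pass to the limit, and let $A\to\infty$.

A ball of radius $r$ contains at most $C_\kappa(r/\delta)^k$ of the $\theta_j$ if $\kappa\delta/2\le r\le\rho$, and at most $C\lambda^{-\tau}r^n$ of them if $r\ge\rho/2$. Summing over dyadic annuli,
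\be\label{count}
\sum_{d(x,\theta_j)\ge\kappa\delta/2}\lambda^\tau d(x,\theta_j)^{-2\tau}\le C+C_\kappa\rho^{18}\max\{d(x,\Sigma),\delta\}^{-16}.
\ee
Since $\int F_iU_j\le Cs_j^\tau U_i(\xi_j)\le Ca_{ij}$, we obtain \eqref{ai}. At most one index is omitted in \eqref{count}, so
\[
\min_iY_i\le C_\kappa\mathcal V,\qquad\mbox{where }\mathcal V=1+\big(\rho/d(\cdot,\Sigma)\big)^{16}.
\]

Let $e=|W^p-w^p-\sum U_i^p|$ and $A_i=\{U_i>Y_i\}$. On $A_i$ we have $e\le CU_i^{p-1}Y_i$. By Lemma \ref{one}(i) and \eqref{ai},
\[
\sum_iG(e\mathbf 1_{A_i})\le C\sum_iU_i\,T_i\big(\min\{1,Y_i/U_i\}\big)\le C\sum_ia_i^{1/n}U_i=o(1)W.
\]
Let $\Gamma=e/W$ outside $\bigcup A_i$, and $\Gamma=0$ on $\bigcup A_i$. Outside this union $W\le2\min Y_i$, so $\Gamma\le C_\kappa\mathcal V^{p-1}$. Moreover $\Gamma\to0$ in measure, because $W\to w$ and $\max U_i\to0$ in measure.

Put $\gamma=16(p-1)=32/\tau<2$. As $\Sigma$ has codimension $18$, the average of $\mathcal V^{2(p-1)}$ over any ball of radius $r\le1$ is at most $Cr^{-2\gamma}$. Hence $\Gamma$ is bounded in $L^2$, so that $\|\Gamma\|_{L^1}=o(1)$, and
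\[
\|\Gamma\|_*:=\sup_x\int d(x,\cdot)^{2-n}\,\Gamma\le C_\kappa r^{2-\gamma}+r^{2-n}\|\Gamma\|_{L^1}\quad\mbox{for all }0<r\le1.
\]
Thus $\|\Gamma\|_*=o(1)$. By \eqref{green} and the triangle inequality,
\[
G(x,y)G(y,x')\le CG(x,x')\big(d(x,y)^{2-n}+d(x',y)^{2-n}\big).
\]
Since $W$ is the potential of a nonnegative function, $G(\Gamma W)\le C\|\Gamma\|_*W$. This proves \eqref{err}. The last assertion follows because $G(w^p)\le W$ and $G(U_i^p)\le CU_i$.
\end{proof}

\subsection{The reduced energy}

Consider the penalized functional and its Euler-Lagrange equation
\begin{gather}
J_\q(u)=\int\Big(\frac12uPu-\frac{u^{p+1}}{p+1}-f_0u\Big)+\frac12\sum_i\ell_{q_i}(u)\cdot\ell_{q_i}(u),\nonumber\\
Pu=u^p+f_0-\sum_iX_{q_i}\cdot\ell_{q_i}(u).\label{proj}
\end{gather}
To obtain derivative estimates we allow complex parameters, reading $|x-\xi|^2$ as a sum of squares. If $|q'-q|<\beta_0s$ with $\beta_0$ small, then $F_{q'}$ and $X_{q'}$ are holomorphic in $q'$ and differ from $F_q$ and $X_q$ by $O(\beta_0)F_q$. The constants $0<\beta_0\ll\beta_1\ll1$ below are fixed, and depend only on the data.

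\begin{lem}\label{LS}
Let $\q$ be admissible, with associated function $W$. For complex $\q'$ in the neighborhood
\be\label{poly}
|q_i'-q_i|<\beta_0s_i\quad\mbox{for all }i,
\ee
equation \eqref{proj} with parameters $\q'$ has a unique solution $u_{\q'}$ with $|u_{\q'}/W-1|\le\beta_1$. It is holomorphic in $\q'$, and $u_\q=(1+o(1))W$ is real.

The same holds for a single bubble $q$, with $f_0$ replaced by $0$ and $W$ by $U_q$. We denote that solution by $\hat U_{q'}$.
\end{lem}

\begin{proof}
Let $S_0\varphi=w^{-1}G(pw^p\varphi)$. By the hypothesis on the kernel, $\Id-S_0$ has a uniformly bounded inverse on $L^\infty$. Define
\[
\mathbf S\varphi=(S_0\varphi,S_1\varphi,\dots),\qquad\Theta(\psi_0,\psi_1,\dots)=W^{-1}\Big(w\psi_0+\sum_iU_i\psi_i\Big),
\]
and give tuples the norm $\|\boldsymbol\psi\|=\max_{i\ge0}\|\psi_i\|_\infty$. Both maps are uniformly bounded. For $i\ge1$ we have $|\Theta\boldsymbol\psi-\psi_i|\le C\|\boldsymbol\psi\|Y_i/W$. So Lemma \ref{one}(i), \eqref{ai} and \eqref{Ww} give
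\begin{align*}
(\mathbf S\Theta\boldsymbol\psi)_i&=S_i\psi_i+o(1)\|\boldsymbol\psi\|\qquad(i\ge1),\\
(\mathbf S\Theta\boldsymbol\psi)_0&=S_0\psi_0+S_0\Big(W^{-1}\sum_iU_i\psi_i\Big)+o(1)\|\boldsymbol\psi\|.
\end{align*}
Up to a small error, $\Id-\mathbf S\Theta$ is therefore triangular, with uniformly invertible diagonal. Hence it has a uniformly bounded inverse. So does $\Id-\Theta\mathbf S$, whose inverse is $\Id+\Theta(\Id-\mathbf S\Theta)^{-1}\mathbf S$.

With $u=W(1+\varphi)$, equation \eqref{proj} becomes $\varphi-\Theta\mathbf S\varphi=W^{-1}G\mathcal N(\varphi)$, where
\begin{align*}
\mathcal N(\varphi)={}&W^p\big((1+\varphi)^p-1-p\varphi\big)+\Big(W^p-w^p-\sum_iU_i^p\Big)(1+p\varphi)+\sum_i(U_i^p-F_i)\\
&-\sum_i\Big(X_{q_i'}\cdot\ell_{q_i'}\big(W(1+\varphi)\big)-X_i\cdot\ell_i(U_i\varphi)\Big).
\end{align*}
By Lemmas \ref{one}(iii) and \ref{cloud}, the map $W^{-1}G\mathcal N$ has size at most $o(1)+C\beta_0$ at $\varphi=0$, and Lipschitz constant at most $o(1)+C(\beta_0+\beta_1)$ on $\{\|\varphi\|_\infty\le\beta_1\}$. The terms $C\beta_0$ are absent when $\q'=\q$. The contraction principle gives the result. For a single bubble, omit $w$ and use $S_q$ in place of $\Theta\mathbf S$.
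\end{proof}

By uniqueness, the solutions obtained from nearby base configurations agree. Let $\Phi(\q)=J_\q(u_\q)$, and let $\hat\Phi(q)$ be the corresponding critical value for a single bubble. Since $u=u_\q$ is a critical point of $J_\q$,
\be\label{grad}
\Phi(\q)=\frac1n\int u^{p+1}-\frac12\int f_0u,\qquad\nabla_{q_i}\Phi=\ell_{q_i}(u)\cdot\int(\nabla_qX_{q_i})\,u,
\ee
and similarly for $\hat\Phi$. For admissible $\q$, Lemma \ref{one}(iii) and \eqref{ai} give
\be\label{matrix}
\ell_i(u)=o(1),\qquad\int(s_i\nabla_qX_i)\,u=-\tau\mathfrak b\,\Id+o(1).
\ee
Consequently, \textit{at a critical point of $\Phi$ all $\ell_i(u)$ vanish, and $Pu=u^p+f_0$.}

We now isolate the contribution of one bubble.

\begin{prop}\label{int}
Let $\q$ be regular. On the complex neighborhood \eqref{poly},
\be\label{force}
s_i\big|\nabla_{q_i}\Phi(\q')-\nabla\hat\Phi(q_i')\big|\le Ca_i.
\ee
Moreover, $\mathcal I_i(\q):=\Phi(\q\setminus q_i)+\hat\Phi(q_i)-\Phi(\q)$ satisfies
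\be\label{removal}
c\,a_{ij}-o(1)a_i\le\mathcal I_i(\q)\le Ca_i\quad\mbox{for every }j\ne i.
\ee
\end{prop}

\begin{proof}
Throughout the proof we also allow $s_i$ to have been decreased. We drop the index $i$ from $U,Y,X,\ell,T,\Pi,S,\sigma$. Let $u=u_{\q'}$, $\hat U=\hat U_{q_i'}$, $\phi=u-\hat U$ and $\varphi=\phi/U$.

\textit{Step 1. An $L^1$ estimate.} Lemma \ref{cloud}, applied to $\q\setminus q_i$, gives $G(Y^p)\le CY$. Therefore
\be\label{UY}
\int UY^p=\int F_i\,G(Y^p)\le Ca_i.
\ee
Subtracting the equations of $u$ and $\hat U$, we get $\varphi-S\varphi=T(\nu/U^p)$, where
\[
\nu=u^p-\hat U^p-pU^{p-1}\phi+f_0-\sum_{j\ne i}X_{q_j'}\cdot\ell_{q_j'}(u)+\big(X\cdot\ell(\phi)-X_{q_i'}\cdot\ell_{q_i'}(\phi)\big).
\]
Where $Y\le\beta_1U$, both $u$ and $\hat U$ equal $(1+O(\beta_1))U$. Elsewhere $|u|$, $|\hat U|$ and $U$ are at most $C(\beta_1)Y$. Also $f_0+\sum_{j\ne i}F_j\le CY^p$. Hence
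\[
|\nu|\le C\beta_1U^p\big(|\varphi|+\|\varphi\|_{L^1(\sigma)}\big)+C(\beta_1)Y^p,
\]
with the first constant independent of $\beta_1$. Lemma \ref{one}(ii) with $r=1$ allows us to absorb the first term. With \eqref{UY},
\be\label{L1}
\|\varphi\|_{L^1(\sigma)}+\int U|\nu|\le Ca_i.
\ee
This and \eqref{grad} prove \eqref{force}.

\textit{Step 2. The sign of the interaction.} Now let $\q'=\q$. Pair the equation for $\varphi$ in $L^2(\sigma)$ with $p\psi$, where $\psi$ is as in Lemma \ref{one}(iv). Using \eqref{L1},
\[
\mathfrak b\,\ell(\phi)\cdot e_{n+1}=\int\psi U\nu+o(1)a_i.
\]
Since $\hat U=(1+o(1))U$ and $\ell_j(u)=o(1)$, we have
\[
\nu=\mathcal D+f_0+o(1)\big(U^p|\varphi|+Y^p\big),\qquad\mathcal D=u^p-\hat U^p-p\hat U^{p-1}\phi\ge0.
\]
On the ball $d(\cdot,\xi_i)\le Rs_i$ we have $Y\le Ca_iU$, so $\mathcal D=o(1)U^p|\varphi|$. The integral of $Uf_0$ over this ball is $O(s_i^{\tau+2})$. So this ball contributes $o(1)a_i$ to $\int\psi U(\mathcal D+f_0)$. Outside it, $\psi\ge c$ and the integrand is nonnegative. On the ball $d(\cdot,\xi_j)\le s_j$ we have $U=o(1)u$ and $\mathcal D\ge cs_j^{-p\tau}$, so that ball contributes at least $ca_{ij}$. Thus
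\[
\ell(\phi)\cdot e_{n+1}\ge ca_{ij}-o(1)a_i.
\]
Write $\ell'(\cdot)=\int(s_i\partial_sX)\,\cdot\,$. By \eqref{grad}, \eqref{matrix} and \eqref{L1},
\[
s_i\partial_{s_i}\mathcal I_i=-\ell(\phi)\cdot\ell'(u)-\ell(\hat U)\cdot\ell'(\phi)=\tau\mathfrak b\,\ell(\phi)\cdot e_{n+1}+o(1)a_i.
\]
So $ca_{ij}-o(1)a_i\le s_i\partial_{s_i}\mathcal I_i\le Ca_i$. Both $a_{ij}$ and $a_i$ are proportional to $s_i^\tau$. Hence \eqref{removal} follows by integration, once we know that $\mathcal I_i\to0$ as $s_i\to0$.

\textit{Step 3. The limit $s_i\to0$.} Keep everything else fixed, and let constants depend on it. Then $u\le C(1+U)$ and $\int U^p\to0$. By elliptic estimates and the uniqueness in Lemma \ref{LS}, $u\to u_{\q\setminus q_i}$ locally uniformly away from $\xi_i$, and in $L^1$. By \eqref{L1},
\[
\int_{\{U\ge1\}}|u^{p+1}-\hat U^{p+1}|\le C\|\varphi\|_{L^1(\sigma)}\to0.
\]
On $\{U<1\}$ dominated convergence applies. The first formula in \eqref{grad} now gives $\mathcal I_i\to0$.
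\end{proof}

\section{Details in proving Proposition \ref{main}}\label{s4}

\subsection{The metric}

Split $\R^n=\R^{18}\times\R^k$. For $\eta=(\zeta,t)$, write $B_\eta$ for the bubble with center $(\zeta,0)$ and scale $e^t$. The following lemma is proved in Section \ref{s5}.

\begin{lem}\label{H}
For $n\ge51$ there is a symmetric trace-free tensor $H(y)$ on $\R^{18}$, polynomial of degree at most $6$, with $H(y)y=0$ and $\operatorname{div}H=0$, such that
\[
Q(\eta)=\int_{\R^n}|\partial H|^2B_\eta^2
\]
has a nondegenerate local maximum at $\eta=0$. Here $H$ is pulled back to $\R^n$.
\end{lem}

Given $\rho$, fix a cutoff $\chi_*(y)$ equal to $1$ near $0$. Its support is taken so small that the corresponding tubes around the $\Sigma_\alpha$ have radius less than $\rho/8$ and total volume less than $\epsilon$. Let $\Lambda$ be a large constant, chosen after $\rho$ and before $\lambda$. In the Cartesian coordinates of $O$, define
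\[
g^*=\exp(h),\qquad h=\mu\,\chi_*(y)\sum_{l,m}H_{lm}(y/\lambda)\,dy_l\,dy_m,\qquad\mu^2=\Lambda a,
\]
and let $g^*=g$ elsewhere. The tensor $h$ is trace-free. For every $m$, with constants depending on $m,\rho,\chi_*,\Lambda$,
\[
\|h\|_{C^m}\le C\mu\lambda^{-6}\le C\lambda^{\tau(1-\tau/k)-6},\qquad\tau\Big(1-\frac\tau k\Big)-6=\frac{(\tau-4)(\tau-24)}k.
\]
The exponent is positive because $n\ge51$. So $g^*\to g$ in $C^\infty$ as $\lambda\to0$, and Proposition \ref{main}(a) holds. From now on $g'$ is any smooth metric with $\|g'-g^*\|_{C^3}<\lambda^n$.

\begin{lem}\label{well}
Fix $\rho,\chi_*,\Lambda$, and let $J_0=\frac1n\int_{\R^n}B_q^{p+1}$. As $\lambda\to0$,
\[
\mu^{-2}\big(\hat\Phi(q(\theta,\eta))-J_0\big)\to\Psi(\eta)\quad\mbox{in }C^2(\{|\eta|\le\beta_0/4\}),
\]
uniformly in $\theta\in\Sigma$ and $g'$. The function $\Psi$ depends only on $n$ and $H$, and has a nondegenerate local minimum at $0$.
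\end{lem}

\begin{proof}
Constants in this proof may depend on $\rho,\chi_*,\Lambda$. We argue along any sequence $\lambda\to0$, with $\theta$ and $g'$ allowed to vary. By Vitali's convergence theorem, it suffices to prove boundedness for complex $|\eta|<\beta_0/2$ and pointwise convergence for real $\eta$.

Use the variable $z=(x-\theta)/\lambda$, rotated so that the $\nabla y_l(\theta)$ are the first $18$ coordinate vectors. Then
\be\label{hb}
|\partial_z^mh|\le C\mu(1+|z|)^{6-m}\ \ (m\le2),\qquad\mu^{-1}h\to H\mbox{ in }C^2_{loc},\qquad\sup|h|\to0.
\ee
We recall from \cite{B} the expansion, for trace-free $h$ with $|h|\le1$,
\[
R_{\exp h}=\partial_i\partial_jh_{ij}-\partial_i(h_{ij}\partial_lh_{jl})+\tfrac12|\operatorname{div}h|^2-\tfrac14|\partial h|^2+O\big(|h|^2|\partial^2h|+|h||\partial h|^2\big).
\]
Let $q=q(\theta,\eta)$ and $\tilde B=F_q^{1/p}$. Let $\hat J$ be the functional for the single bubble $q$, and let
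\[
\mathcal E=\hat J'(\tilde B)=P\tilde B-F_q+X_q\cdot\ell_q(\tilde B).
\]
The cutoff $\chi$, the other balls of $O$ and the difference $g'-g^*$ contribute $O(\lambda^{2\tau})=o(\mu^2)$ to $\hat J(\tilde B)$. They contribute $O(\lambda^\tau)=o(\mu)$ to $\|\mathcal E\|_{H^{-1}}$.

The term of $\hat J(\tilde B)$ which is linear in $h$ vanishes. Indeed, $\partial_iB_q\partial_jB_q-c(n)\partial_i\partial_j(B_q^2)$ is a multiple of $\delta_{ij}$, also for complex $q$. Since $\tau>6$, the function $(1+|z|)^{10-4\tau}$ is integrable and $(1+|z|)^{4-2\tau}\in L^{\frac{2n}{n+2}}$. So \eqref{hb} gives $\hat J(\tilde B)-J_0=O(\mu^2)$ and $\|\mathcal E\|_{H^{-1}}=O(\mu)$. By dominated convergence,
\[
\mu^{-2}\big(\hat J(\tilde B)-J_0\big)\to\Psi_0(\eta):=\frac1{2n(n-2)}\Big(\frac12\int_{\R^n}|H\nabla B_\eta|^2-\frac{c(n)}4Q(\eta)\Big).
\]
Likewise, apart from the negligible terms above, the rescaled $\mathcal E/\mu$ converges in $L^{\frac{2n}{n+2}}$ to
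\be\label{Eeta}
\mathcal E_\eta=\frac{H_{ij}\partial_i\partial_jB_\eta}{n(n-2)}=\frac{H_{lm}\zeta_l\zeta_m\,B_\eta}{(e^{2t}+|z-(\zeta,0)|^2)^2}.
\ee

Let $\phi=\hat U_q-\tilde B$ and $\varphi=\phi/U$, where $U,T,S,\sigma$ refer to the base point $q(\theta,0)$. Then
\[
P\phi-(p+\omega)U^{p-1}\phi+X_q\cdot\ell_q(\phi)=-\mathcal E,
\]
where $\omega$ is bounded and $\|\omega\|_{L^n(\sigma)}\le C\beta_1$, with $C$ depending only on the data. By Lemma \ref{one}(i), $\|T(\omega\varphi)\|_{L^2(\sigma)}\le C\beta_1\|\varphi\|_{L^2(\sigma)}$. Lemma \ref{one}(ii) and the Sobolev inequality therefore give $\|\varphi\|_{L^2(\sigma)}\le C\|\mathcal E\|_{H^{-1}}$. The equation then gives $\|\phi\|_{H^1}\le C\mu$.

We have $\hat J'(\hat U_q)=0$, $|\phi|\le CU$ and $p<2$. The trapezoidal rule, which is exact for the quadratic part of $\hat J$, yields
\[
\hat\Phi(q)=\hat J(\tilde B)+\frac12\int\mathcal E\phi+O\Big(\int|\phi|^{p+1}\Big).
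\]
The last term is $o(\mu^2)$, and the required boundedness follows.

For real $\eta$, the rescaled $\phi/\mu$ converges weakly to the unique solution $\phi_\eta\in\dot H^1(\R^n)$ of
\[
P_e\phi_\eta-pB_\eta^{p-1}\phi_\eta+B_\eta^pZ\cdot\int_{\R^n}B_\eta^pZ\phi_\eta=-\mathcal E_\eta,
\]
where $Z$ is taken relative to $B_\eta$. Thus the limit exists, and $\Psi=\Psi_0+\frac12\int\mathcal E_\eta\phi_\eta$. By \eqref{Eeta}, the last term is $O(|\zeta|^4)$. The term $\int|H\nabla B_\eta|^2$ is nonnegative and vanishes at $\zeta=0$, because $H(y)y=0$. So Lemma \ref{H} implies that $0$ is a nondegenerate local minimum of $\Psi$.
\end{proof}

\subsection{The max-min argument}

Regard $\Phi$ as a function of $(\boldsymbol\theta,\boldsymbol\eta)\in\mathcal C\times\mathcal B$, where $\mathcal C$ and $\mathcal B$ are the compact sets defined by the two conditions in \eqref{conf}. We find an interior critical point in three steps.

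\textit{Step 1. There is always a good vacant position.} Take at most $N_\alpha\le C(\rho/\delta)^k$ points $\theta_j$ on $\Sigma_\alpha$. For a small fixed $c_1>0$, the balls of radius $c_1\delta$ about them cover at most half of $\Sigma_\alpha$. Average over the remaining part and use $2\tau>k$. We find $\theta'\in\Sigma_\alpha$ with
\be\label{vacant}
d(\theta',\theta_j)\ge c_1\delta\ \mbox{ for all }j,\qquad\sum_jd(\theta',\theta_j)^{-2\tau}\le CN_\alpha\rho^{-k}\delta^{k-2\tau}\le C\delta^{-2\tau}.
\ee
In particular $\mathcal C\ne\empt\emptyset$ if $\kappa<c_1$. The constants here do not depend on $\kappa$.

\textit{Step 2. Minimization across the well.} We take $\rho<\beta_0/4$ so small that $\nabla^2\Psi\ge c\,\Id$ on $\{|\eta|\le\rho\}$. For $\boldsymbol\theta\in\mathcal C$, write
\[
\nabla_{\eta_i}\Phi=\nabla_\eta\big[\hat\Phi(q(\theta_i,\cdot))\big](\eta_i)+\mathcal R_i(\boldsymbol\eta).
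\]
By \eqref{force} and \eqref{ai}, $\mathcal R_i$ is holomorphic and bounded by $C_\kappa a$ for $\max_j|\eta_j|<\beta_0/2$. Cauchy's estimate on complex lines gives
\[
|\mathcal R_i(\boldsymbol\eta)-\mathcal R_i(\boldsymbol\eta')|\le C_\kappa a\max_j|\eta_j-\eta_j'|\quad\mbox{on }\mathcal B.
\]
Take $\Lambda$ large and then $\lambda$ small. If $|\eta_i|=\rho$, Lemma \ref{well} gives
\[
\eta_i\cdot\nabla_{\eta_i}\Phi\ge(c\Lambda\rho^2-C_\kappa\rho)\,a>0.
\]
So every minimizer of $\Phi(\boldsymbol\theta,\cdot)$ on $\mathcal B$ is interior. If $\boldsymbol\eta,\boldsymbol\eta'$ are two minimizers and $i$ maximizes $|\eta_i-\eta_i'|$, then
\[
0=(\eta_i-\eta_i')\cdot\big(\nabla_{\eta_i}\Phi(\boldsymbol\eta)-\nabla_{\eta_i}\Phi(\boldsymbol\eta')\big)\ge(c\Lambda-C_\kappa)\,a\,|\eta_i-\eta_i'|^2.
\]
Hence the minimizer $\boldsymbol\eta(\boldsymbol\theta)$ is unique, and therefore continuous in $\boldsymbol\theta$. It follows that $\Phi_*(\boldsymbol\theta)=\min_{\mathcal B}\Phi(\boldsymbol\theta,\cdot)$ is continuous on $\mathcal C$. Where all the inequalities defining $\mathcal C$ are strict, it is differentiable, with gradient $\nabla_{\boldsymbol\theta}\Phi(\boldsymbol\theta,\boldsymbol\eta(\boldsymbol\theta))$.

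\textit{Step 3. Maximization along the well.} Let $\boldsymbol\theta$ maximize $\Phi_*$ on $\mathcal C$. Suppose that $d(\theta_i,\theta_j)=\kappa\delta$ for some $i\ne j$. Move $\theta_i$ to the point $\theta'$ of the same sphere given by \eqref{vacant}, and call the result $\tilde{\boldsymbol\theta}\in\mathcal C$. For any $\boldsymbol\eta\in\mathcal B$, let $\q$ and $\tilde\q$ be the configurations before and after the move.

In $\q$ we have $a_{ij}\ge c\kappa^{-2\tau}a$ and $a_i\le C_\kappa a$. In $\tilde\q$ we have $a_i\le Ca$ by \eqref{vacant}, since the other spheres contribute only $O(\lambda^\tau)$. The two configurations coincide after deleting the $i$-th bubble. So \eqref{removal} and Lemma \ref{well} give
\begin{align*}
\Phi(\tilde\q)-\Phi(\q)&=\mathcal I_i(\q)-\mathcal I_i(\tilde\q)+\hat\Phi(q(\theta',\eta_i))-\hat\Phi(q(\theta_i,\eta_i))\\
&\ge\big(c\kappa^{-2\tau}-C-o(1)\big)\,a.
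\end{align*}
The constants $c,C$ depend only on the data. We fix $\kappa<c_1$ at the outset so that $c\kappa^{-2\tau}\ge C+2$, and then choose $\rho,\chi_*,\Lambda,\lambda$ in this order. The last inequality is uniform in $\boldsymbol\eta$. It gives $\Phi_*(\tilde{\boldsymbol\theta})\ge\Phi_*(\boldsymbol\theta)+a$, a contradiction.

\begin{proof}[Proof of Proposition \ref{main}]
Part (a) was verified above. By Steps 2 and 3, $\Phi$ has an interior critical point in $\mathcal C\times\mathcal B$. The variables $(\theta_i,\eta_i)$ are local coordinates for $q_i$, so $\nabla_{q_i}\Phi=0$ for all $i$. By \eqref{grad} and \eqref{matrix}, $u=u_\q$ solves $(P_{g'}+V)u=u^p+f_0$. Since $u=(1+o(1))W$, it is positive, and \eqref{Ww} gives the estimates in (b).
\end{proof}

\section{Details of the construction of the tensor $H$}\label{s5}

\begin{proof}[Proof of Lemma \ref{H}]
With indices taken modulo $18$, let
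\[
\bar H=\sum_{l=1}^{18}\Big((y_l\,dy_{l+1}-y_{l+1}\,dy_l)^2-(y_l\,dy_{l+2}-y_{l+2}\,dy_l)^2\Big).
\]
Its components are harmonic quadratic polynomials. It is trace-free and divergence-free, and $\bar H(y)y=0$. It is invariant under sign changes and cyclic permutations of the coordinates. For $\alpha\in\R^3\setminus\{0\}$ put
\[
H=(\alpha_0+\alpha_1|y|^2+\alpha_2|y|^4)\,\bar H.
\]
This tensor has the algebraic properties in the lemma and the same symmetries as $\bar H$.

\textit{Step 1. The scale variable.} If $Y$ is a harmonic quadratic form on $\R^{18}$, then
\[
\int_{\mathbb S^{17}}\nabla(|y|^{2i}Y)\cdot\nabla(|y|^{2j}Y)=4\big(9+(i+1)(j+1)\big)\int_{\mathbb S^{17}}Y^2.
\]
Hence, up to a fixed positive factor, $Q(0,t)$ equals
\[
Q_\alpha(t)=\sum_{i,j=0}^2\big(9+(i+1)(j+1)\big)I_{i+j}\,\alpha_i\alpha_j\,e^{2(i+j+2)t},\qquad I_m=\int_{\R^n}\frac{|y|^{2m+2}\,dz}{(1+|z|^2)^{n-2}}.
\]
Put $b=n-8\ge43$. The beta integral gives $I_{m+1}/I_m=(20+2m)/(b-2m)$. We have $Q_\alpha'(0)=2\alpha^{T}\mathcal M\alpha$, where
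\[
\mathcal M=\begin{pmatrix}20I_0&33I_1&48I_2\\33I_1&52I_2&75I_3\\48I_2&75I_3&108I_4\end{pmatrix}.
\]
The Schur complement of the first diagonal entry is
\[
I_2\begin{pmatrix}\dfrac{5b+198}{2b}&\dfrac{72(3b+88)}{b(b-4)}\\[4mm]\dfrac{72(3b+88)}{b(b-4)}&\dfrac{576(29b^2+646b-2112)}{b(b-2)(b-4)(b-6)}\end{pmatrix},
\]
whose determinant equals
\[
-\frac{288\,I_2^2\,(17b^3-184b^2-16156b-113520)}{b(b-2)(b-4)^2(b-6)}.
\]
This is negative for $b\ge43$, because $\frac{184}{43}+\frac{16156}{43^2}+\frac{113520}{43^3}<15$. So $\mathcal M$ has two positive eigenvalues and one negative eigenvalue. Its null cone, with $0$ removed, has two components, exchanged by $\alpha\mapsto-\alpha$. Therefore the values of $Q_\alpha''(0)/Q_\alpha(0)$ on this cone form an interval.

We claim that this interval contains numbers of both signs. Suppose that $Q_\alpha''(0)\ge0$ on the cone. Zero is a regular value of $\alpha^T\mathcal M\alpha$ on the unit sphere, so $Q_\alpha''(0)\ge-C|Q_\alpha'(0)|$ for all $\alpha$. A translation in $t$ amounts to a change of $\alpha$, so $Q_\alpha''\ge-C|Q_\alpha'|$ on $\R$. By Gronwall's inequality, no $Q_\alpha'$ can pass from positive to negative values. Similarly, if $Q_\alpha''(0)\le0$ on the cone, no $Q_\alpha'$ can pass from negative to positive values. But the lowest and highest order terms of $Q_\alpha$ have positive coefficients, so $Q_\alpha'(t)>0$ for large $|t|$. Both changes of sign thus occur when $\alpha^T\mathcal M\alpha<0$, and the claim follows.

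We can therefore fix $\alpha$ such that, at $\eta=0$,
\be\label{tt}
\partial_tQ=0,\qquad-Q<\partial_t^2Q<0.
\ee

\textit{Step 2. The center variables.} By the symmetries of $H$, we have $\nabla_\zeta Q(0,t)=0$ for all $t$, and $\nabla^2_\zeta Q(0)$ is a multiple of the identity. As a function of $q=(\xi,e^t)$, $B_q^2$ is the $(n-2)$-nd power of the Poisson kernel $s/(s^2+|x-\xi|^2)$ of hyperbolic space. Hence
\[
\big(e^{2t}\Delta_\xi+\partial_t^2-n\partial_t\big)B_q^2=-2(n-2)B_q^2.
\]
Integrate this against $|\partial H|^2$, which does not depend on the last $k$ variables. By \eqref{tt},
\[
\Delta_\zeta Q(0)=-2(n-2)Q(0)-\partial_t^2Q(0)<0.
\]
So $\eta=0$ is a critical point of $Q$ with negative definite Hessian.
\end{proof}

\end{document}
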